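\documentclass[letterpaper,12pt]{article}
\usepackage[letterpaper,total={6.5in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\cost}{cost}
\allowdisplaybreaks

\title{Homological Connectivity of Random $k$-Out\\ Simplicial Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The random $k$-out complex $S_d(n,k)$ has a complete $(d-1)$-skeleton on $n$ vertices, and every $(d-1)$-face adds $k$ random $d$-faces that contain it. We prove that its $(d-1)$-th integer homology vanishes with high probability if and only if $d<k^2$. In that range it is a coboundary expander over all abelian groups simultaneously. For $k\geq2$, the homology is free of asymptotically Poisson rank when $d=k^2$, and we find its Betti numbers asymptotically when $d>k^2$. For the $1$-out complex of Linial and Peled we determine the mod $p$ Betti number up to a logarithmic factor in every dimension, which answers a question of M\'esz\'aros for this model.
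\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how many choices per face make a random simplicial complex homologically connected. The $k$-out complex $S_d(n,k)$ is built on the complete $(d-1)$-dimensional complex with vertex set $[n]$. Each $(d-1)$-face $\tau$ independently picks $k$ distinct vertices outside $\tau$, uniformly at random, and adds the $d$-face $\tau\cup\{w\}$ for each vertex $w$ that it picks. For $d=1$ this is the $k$-out graph, which is connected with high probability once $k\geq2$ by a theorem of Fenner and Frieze~\cite{FF}. For $k=1$ it is the $1$-out complex of Linial and Peled~\cite{LP}. A $d$-complex with complete $(d-1)$-skeleton is called \emph{homologically connected} if its reduced $(d-1)$-th integer homology is zero.

The next statement collects Theorems~\ref{thm:connected} and~\ref{thm:betti}. It uses the constant
\[
\lambda=\lambda_{d,k}=\frac{(k!)^k\,e^{-dk(k+1)}}{(k+1)\,(d-1)!}.
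\]

\begin{thm}\label{thm:main1}
Fix $d\geq2$ and $k\geq2$, and let $S=S_d(n,k)$.
\begin{enumerate}
\item[(i)] If $d<k^2$, then with high probability $H_{d-1}(S;\Z)=0$ and $S$ is a $c$-coboundary expander over every abelian group, where $c=c(d,k)>0$.
\item[(ii)] If $d=k^2$, then $H_{d-1}(S;\Z)$ is free with high probability, and its rank converges in distribution to a Poisson variable with mean $\lambda$. In particular, $S$ is homologically connected with probability $e^{-\lambda}+o(1)$.
\item[(iii)] If $d>k^2$, then with high probability $\dim H_{d-1}(S;\F)=(\lambda+o(1))\,n^{d-k^2}$, uniformly over all fields $\F$.
\end{enumerate}
\end{thm}

\paragraph{Outline of the Proof:} The obstruction to connectivity is a set of $k+1$ faces of dimension $d-1$ that share a $(d-2)$-face and pick only one another's vertices. We count these sets by the method of moments. The main work is Theorem~\ref{thm:expansion}, which says that for $k\geq2$ every minimal cochain expands outside obstructions of bounded size. For large cochains, we show that the first choices leave very little homology, and a compression argument shows that the second choices remove its global part for all coefficient groups at once. For smaller cochains we use induction on $d$. The support is covered by links in which it is dense, and the cochain expands in each of them. This expansion can be cancelled only on a sparse set of $d$-faces. If the support does not expand, then the first choices suffice to encode almost all of it, so few of the other choices can land in that sparse set. Exchanging the roles of the first two choices completes the argument.

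\medskip
Our second result treats a single choice per face. It combines Theorems~\ref{thm:moment} and~\ref{thm:oneout}.

\begin{thm}\label{thm:main2}
Fix $d\geq2$ and let $S=S_d(n,1)$. For every finite abelian group $A$, the expected number of $A$-valued $(d-1)$-cocycles of $S$ is at most $(n+1)^{(|A|-1)n^{d-1}}$. With high probability, every prime $p$ satisfies
\[
(\lambda_{d,1}-o(1))\,n^{d-1}\leq\dim H_{d-1}(S;\Q)\leq\dim H_{d-1}(S;\F_p)\leq 2p\,n^{d-1}\log_2(n+1),
\]
and $H_{d-1}(S;\Z)$ is generated by $O(n^d/\log n)$ elements.
\end{thm}

\smallskip
\noindent\textbf{Remark:} By these two theorems, the least $k$ for which $S_d(n,k)$ is homologically connected with high probability is $\lfloor\sqrt d\rfloor+1$. Two choices therefore suffice in dimensions $1$, $2$ and $3$. In dimension $4$ they fail with limiting probability $1-\exp(-\frac29e^{-24})$, and from dimension $5$ on they fail with high probability.

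\smallskip
\noindent\textbf{Open Problems:} The bounds in Theorem~\ref{thm:main2} differ by a factor of order $\log n$ for fixed $p$. We expect the lower bound to have the right order. For $k\geq2$ and $d>k^2$, Theorem~\ref{thm:main1} shows that the torsion subgroup needs only $o(n^{d-k^2})$ generators, but it does not decide for which $(d,k)$ torsion is present.

\smallskip
\noindent\textbf{Organization of Paper:} Section~\ref{subsec:RW} reviews earlier results and the techniques that we borrow, and Section~\ref{sec:model} fixes notation. Section~\ref{sec:cocycles} counts the cocycles of the $1$-out complex. Sections~\ref{sec:disconnected} and~\ref{sec:connected} treat the two sides of the threshold, and Section~\ref{sec:betti} derives the estimates for Betti numbers.

\subsection{Related Work}\label{subsec:RW}

Homological connectivity was first studied in the complex $Y_d(n,p)$, whose $d$-faces appear independently with probability $p$. Linial and Meshulam~\cite{LM} and Meshulam and Wallach~\cite{MW} found the threshold $p=d\log n/n$ for fixed finite coefficient groups. Integer coefficients are harder because all primes must be handled together. Hoffman, Kahle and Paquette~\cite{HKP} located the integer threshold up to a constant factor. \L uczak and Peled~\cite{LuP} made it sharp for $d=2$, and Newman and Paquette~\cite{NP} did so for all $d$. At this threshold $Y_d(n,p)$ has order $n^d\log n$ faces, whereas $S_d(n,k)$ has order $n^d$.

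Linial and Peled~\cite{LP} introduced $S_d(n,1)$ and proved that its rational Betti numbers are $o(n^d)$. They conjectured the same over $\F_2$ for $d=2$. M\'esz\'aros proved this conjecture~\cite{Mes2} and extended it to all primes~\cite{Mes3} using large deviations for graphons. He asked for a generalization to higher-dimensional $1$-out complexes and determinantal hypertrees~\cite[Section~1.3]{Mes3}. Theorem~\ref{thm:main2} gives this generalization for $1$-out complexes. It also improves the known $o(n^d)$ bounds to $O(n^{d-1}\log n)$. We know of no earlier vanishing theorem for $S_d(n,k)$ with $d\geq2$.

Several other sparse models are known to be coboundary expanders over $\F_2$. They are unions of a large constant number of random Latin squares (Lubotzky and Meshulam~\cite{LuM}), of random Steiner systems (Lubotzky, Luria and Rosenthal~\cite{LLR}), or of determinantal hypertrees (M\'esz\'aros~\cite{Mes1}). The last two results use the local-to-global criterion of Evra and Kaufman~\cite{EK}, which builds on work of Kaufman, Kazhdan and Lubotzky~\cite{KKL}. That criterion requires very strong expansion of the graphs of links, and hence many copies: the bound in~\cite{Mes1} is at least doubly exponential in $d$. From these papers we take the localization of minimal cochains, the hierarchy of density thresholds, and the induction on dimension. Lemmas~\ref{lem:medium} and~\ref{lem:cover} replace the criterion itself and work for every $k\geq2$.

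Our treatment of large cochains uses a torsion bound to control large primes, as in~\cite{HKP,Mes3}, and homological shadows, as in~\cite{LuP}. Its union bound is the sample compression argument of Littlestone and Warmuth~\cite{LW}. The cocycle count starts from a product formula in~\cite{LP}. We estimate it by combining Laplace's add-one predictor with a random order of exposure, a device from Radhakrishnan's proof of Br\'egman's theorem~\cite{Rad}.

\section{Mathematical Model}\label{sec:model}

The integers $d,k\geq1$ are fixed and $n$ is large. We call a $d$-subset of $[n]$ a \emph{ridge} and a $(d+1)$-subset a \emph{facet}, and we put $N=\binom nd$. Independently for each ridge $\tau$, let $(w_1(\tau),\dots,w_k(\tau))$ be a uniformly random sequence of distinct vertices outside $\tau$.

A \emph{triple} $(\tau,i,w)$ consists of a ridge $\tau$ (its \emph{tail}), an \emph{index} $i\in[k]$, and a vertex $w\notin\tau$. Its facet is $\tau\cup\{w\}$. The triple is a \emph{proposal} if $w_i(\tau)=w$. The $d$-faces of $S=S_d(n,k)$ are the facets of the proposals. Exposing the choices one at a time shows that
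\begin{equation}\label{eq:triples}
\PP(\text{$t$ given distinct triples are all proposals})\leq(n-d-k+1)^{-t}\leq(2/n)^t.
\end{equation}

All complexes have a complete $(d-1)$-skeleton, and homology is reduced. Write $H(Y)=H_{d-1}(Y;\Z)$. Since $H_{d-2}(Y;\Z)=0$, the universal coefficient theorem gives $H^{d-1}(Y;A)=\mathrm{Hom}(H(Y),A)$ for every abelian group $A$. For a field $\F$, the spaces $H^{d-1}(Y;\F)$, $H_{d-1}(Y;\F)$ and $H(Y)\otimes\F$ have the same dimension, which we denote by $\beta(Y;\F)$. We need the following bound, which goes back to Kalai~\cite{Kal}:
\begin{equation}\label{eq:torsion}
|\Tors H(Y)|\leq(d+1)^{N/2}.
\end{equation}
Indeed, if the top boundary matrix has rank $r\leq N$, then the order of the torsion divides all its $r\times r$ minors. Its columns have length $\sqrt{d+1}$, so Hadamard's inequality applies.

Unless another degree is specified, a \emph{cochain} is an alternating function $f$ from ordered ridges to an abelian group $A$. The symbol $\delta$ is the coboundary operator of the full simplex, with the empty set counted as a face. Thus $f$ is a cocycle of $Y$ when $\delta f$ vanishes on the facets of $Y$. Put $|f|=|\supp f|$ and $\|f\|=\min_g|f+\delta g|$, where $g$ ranges over $(d-2)$-cochains. Call $f$ \emph{minimal} if $|f|=\|f\|$. By the triangle inequality, the restriction of a minimal cochain to a subset of its support is minimal.

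We call $Y$ a \emph{$c$-coboundary expander over $A$} if, for every $A$-valued cochain $f$, the coboundary $\delta f$ is nonzero on at least $c\|f\|$ facets of $Y$. A proposal is \emph{violated} by $f$ if $\delta f$ is nonzero on its facet, and $\nu(f)$ denotes the number of violated proposals.

For a vertex $v$, define $g_v(\rho)=f(v,\rho)$ if $v\notin\rho$, and $g_v(\rho)=0$ otherwise. Then $f-\delta g_v$ vanishes on the ridges through $v$ and equals $\delta f(v,\tau)$ on every other ridge $\tau$. It follows that \emph{a coboundary that vanishes on all ridges through one vertex is zero}. Averaging over $v$ also gives the inequality of Meshulam--Wallach~\cite{MW} and Gromov~\cite{Gro}:
\begin{equation}\label{eq:cone}
\|f\|\leq\frac{d+1}{n}\,|\delta f|.
\end{equation}

Finally, let $\sigma$ be a set of $j\leq d$ vertices, taken in a fixed order. The \emph{localization} of $f$ at $\sigma$ is the $(d-j-1)$-cochain on $[n]\setminus\sigma$ given by $f_\sigma(\xi)=f(\sigma,\xi)$. For a facet $\varphi\supset\sigma$ we have
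\begin{equation}\label{eq:local}
\delta f(\varphi)=\pm\,\delta f_\sigma(\varphi\setminus\sigma)+\sum_{x\in\sigma}\pm f(\varphi\setminus\{x\}).
\end{equation}
Suppose that $j<d$. If $f$ is minimal, then so is $f_\sigma$. To see this, extend a $(d-j-2)$-cochain $g$ on $[n]\setminus\sigma$ by $\tilde g(\sigma,\xi)=(-1)^jg(\xi)$, and by zero on sets not containing $\sigma$. Adding $\delta\tilde g$ to $f$ adds $\delta g$ to $f_\sigma$ and changes no other value. Moreover, after $\sigma$ is deleted from their tails, the proposals whose tails contain $\sigma$ are distributed exactly as the proposals of $S_{d-j}(n-j,k)$.

\section{Cocycles of the $1$-Out Complex}\label{sec:cocycles}

We compare the probability that $f$ is a cocycle with the probability that a sequential guessing rule outputs $f$. The latter probabilities sum to one. The loss in the comparison is controlled by the following estimate.

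\begin{lem}\label{lem:hyper}
Suppose that $a\geq1$ of $m$ objects are marked, and let $J$ count the marked objects in a uniformly random $L$-subset. Then
\[
\E\left[\frac1{J+1}\right]\leq\frac{m}{a(L+1)}.
\]
\end{lem}
\begin{proof}
Use $\binom aj/(j+1)=\binom{a+1}{j+1}/(a+1)$ and Vandermonde's identity. The expectation is at most
\[
\frac{\binom{m+1}{L+1}}{(a+1)\binom mL}=\frac{m+1}{(a+1)(L+1)}\leq\frac m{a(L+1)}.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:moment}
Let $d\geq1$ and let $A$ be an abelian group of finite order $q$. The expected number of $A$-valued cocycles of $S_d(n,1)$ is at most $(n+1)^{(q-1)n^{d-1}}$. Consequently, for every prime $p$ and every $t\geq0$,
\begin{equation}\label{eq:tail}
\PP\big(\beta(S_d(n,1);\F_p)\geq t\big)\leq2^{-t}(n+1)^{pn^{d-1}}.
\end{equation}
\end{thm}
\begin{proof}
Fix an orientation of every ridge. Let $a_\tau(f)$ count the vertices $w\notin\tau$ with $\delta f(\tau\cup\{w\})=0$. By independence,
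\[
\PP(f\text{ is a cocycle})=\prod_\tau\frac{a_\tau(f)}{n-d}.
\]
Take a linear order $\pi$ of $[n]$. Let $P_\tau$ be the set of vertices that precede all vertices of $\tau$, and put $L_\tau=|P_\tau|$. Let $J_\tau(f)$ count the $w\in P_\tau$ with $\delta f(\tau\cup\{w\})=0$. We claim that
\begin{equation}\label{eq:sumone}
\sum_f\prod_\tau\frac{J_\tau(f)+1}{L_\tau+q}=1.
\end{equation}
For $w\in P_\tau$, every ridge $\tau'\neq\tau$ of $\tau\cup\{w\}$ contains $w$, so $L_{\tau'}<L_\tau$. Given the values on these ridges, exactly one value of $f(\tau)$ makes $\delta f(\tau\cup\{w\})$ vanish. Hence the factor for $\tau$ depends only on $f(\tau)$ and on ridges with smaller $L$, and its sum over $f(\tau)\in A$ is one. Summing out the ridges in decreasing order of $L_\tau$ proves~\eqref{eq:sumone}.

Now choose $\pi$ uniformly, and fix $f$ with all $a_\tau(f)>0$. Given $L_\tau$, the set $P_\tau$ is a uniform subset of $[n]\setminus\tau$ of that size. By Lemma~\ref{lem:hyper}, the variable
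\[
R_\tau=\frac{a_\tau(f)}{n-d}\cdot\frac{L_\tau+1}{J_\tau(f)+1}
\]
has mean at most one. Two applications of Jensen's inequality give
\[
\E_\pi\prod_\tau R_\tau^{-1}\geq\exp\Big(-\sum_\tau\E_\pi\log R_\tau\Big)\geq1.
\]
Therefore
\[
\PP(f\text{ is a cocycle})\leq\E_\pi\prod_\tau\frac{J_\tau(f)+1}{L_\tau+1},
\]
and this is trivially true if some $a_\tau(f)=0$. In every order, at most $n^{d-1}$ ridges have a given value of $L_\tau$. Summing over $f$ and using~\eqref{eq:sumone}, we bound the expected number of cocycles by
\[
\E_\pi\prod_\tau\frac{L_\tau+q}{L_\tau+1}\leq\prod_{L=0}^{n-1}\left(\frac{L+2}{L+1}\right)^{(q-1)n^{d-1}}=(n+1)^{(q-1)n^{d-1}}.
\]
A complex $Y$ has at least $p^{\beta(Y;\F_p)}$ cocycles over $\F_p$, so Markov's inequality gives~\eqref{eq:tail}.
\end{proof}

\section{Disconnectedness of $S_d(n,k)$ for $d\geq k^2$}\label{sec:disconnected}

Two ridges are \emph{adjacent} if they share exactly $d-1$ vertices. In this section, connected sets and components refer to this relation. An \emph{exit} of a set $F$ of ridges is a proposal whose tail is in $F$ and whose facet contains no other ridge of $F$. Every exit of $\supp f$ is violated by $f$. A \emph{trap} is a nonempty connected set of ridges with no exit. The components of a union of traps are again traps. Let $U_M$ denote the union of all traps with at most $M$ ridges.

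\begin{lem}\label{lem:traps}
Fix $m_1,\dots,m_r\geq1$. The expected number of $r$-tuples of traps of sizes $m_1,\dots,m_r$, no two of which share a ridge, is
\[
O\Big(\prod_{i=1}^rn^{\,d-1-(k-1)m_i}\Big).
\]
The bound gains a factor $1/n$ if we count only tuples in which two traps share a vertex.
\end{lem}
\begin{proof}
A connected set of $m$ ridges has at most $d+m-1$ vertices. Thus there are $O(\prod_in^{d+m_i-1})$ candidate tuples, and a common vertex lowers the exponent by one. In a candidate without exits, each of the $k\sum_im_i$ choices has only $O(1)$ admissible values. Now apply~\eqref{eq:triples}.
\end{proof}

\begin{lem}\label{lem:U}
For fixed $M$ and $\ell$, we have $\PP(|U_M|>n^{d-1/2})=O(n^{-\ell})$.
\end{lem}
\begin{proof}
The union of $r$ traps of size at most $M$ has at most $r$ components, each a trap of bounded size. Each such union comes from $O(1)$ tuples. Lemma~\ref{lem:traps} therefore gives $\E|U_M|^r=O(n^{r(d-1)})$. Apply Markov's inequality with $r\geq2\ell$.
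\end{proof}

A \emph{sunflower} is a set of ridges $\{\rho\cup\{x\}:x\in P\}$, where $\rho$ and $P$ are disjoint, $|\rho|=d-1$ and $|P|=k+1$. Its \emph{inner facets} are the sets $\rho\cup\{x,y\}$ with distinct $x,y\in P$. Any other facet contains at most one of its ridges. The sunflower is \emph{closed} if each $\rho\cup\{x\}$ picks exactly the vertices of $P\setminus\{x\}$. It is \emph{isolated} if it is closed and every facet of $S$ containing one of its ridges is inner. Let $X$ be the number of isolated sunflowers.

\begin{lem}\label{lem:smallest}
Every trap has at least $k+1$ ridges. The traps with exactly $k+1$ ridges are the closed sunflowers.
\end{lem}
\begin{proof}
Let $\tau$ belong to a trap $K$. Each of the $k$ facets proposed by $\tau$ contains another ridge of $K$. These ridges are distinct, because two adjacent ridges lie in only one facet. So $|K|\geq k+1$.

If equality holds, then all ridges of $K$ are pairwise adjacent, and no three lie in a common facet. Write two of them as $\rho\cup\{x\}$ and $\rho\cup\{y\}$. A ridge adjacent to both either contains $\rho$ or lies in $\rho\cup\{x,y\}$, and the latter is excluded. Thus $K$ is a sunflower. A sunflower has no exit exactly when it is closed.
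\end{proof}

\begin{lem}\label{lem:X}
Let $d\geq2$. If $d=k^2$, then $X$ converges in distribution to a Poisson variable with mean $\lambda$. If $d>k^2$, then $X/n^{d-k^2}\to\lambda$ in probability.
\end{lem}
\begin{proof}
Put $s=d-k^2$. By the method of moments when $s=0$, and by Chebyshev's inequality when $s>0$, it suffices to prove that for every fixed $r$,
\begin{equation}\label{eq:factorial}
\E[X(X-1)\cdots(X-r+1)]=(1+o(1))(\lambda n^s)^r.
\end{equation}
The number of $r$-tuples of vertex-disjoint sunflowers is
\[
(1+o(1))\left(\frac{n^{d+k}}{(d-1)!\,(k+1)!}\right)^r,
\]
and all members of such a tuple are closed with probability $\binom{n-d}{k}^{-r(k+1)}$. Condition on this event. Isolation forbids $r(k+1)(n-d-k)$ facets. Since $d\geq2$, each contains exactly one ridge of the tuple and $d$ other ridges. A ridge outside the tuple lies in some number $u\leq r(k+1)$ of forbidden facets, and avoids them with probability $1-ku/n+O(u/n^2)$. The sum of $u$ over these ridges is $dr(k+1)(n-d-k)$. By independence, the conditional probability of isolation tends to $e^{-rdk(k+1)}$. The product of the three factors is the right side of~\eqref{eq:factorial}.

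It remains to bound the tuples of distinct closed sunflowers that are not vertex-disjoint. Apply Lemma~\ref{lem:traps} to the components of their union. If there are $r$ components, then two share a vertex, and the contribution is $O(n^{rs-1})$. If there are fewer, then one has at least $k+2$ ridges, and the contribution is $O(n^{(r-1)s-(k-1)})$. This too is $O(n^{rs-1})$, because $d\geq2$ implies $s+k-1\geq1$.
\end{proof}

\begin{thm}\label{thm:disconnected}
Let $d\geq2$ and $d\geq k^2$. There is an integer-valued random variable $X'\geq0$ with $\E X'=O(n^{d-k^2-1})$ such that $\beta(S;\F)\geq X-X'$ for every field $\F$. In particular, $\PP(H(S)=0)$ is at most $e^{-\lambda}+o(1)$ if $d=k^2$, and tends to zero if $d>k^2$.
\end{thm}
\begin{proof}
Let $X'$ count the closed sunflowers that contain the vertex $n$ or share a ridge with another closed sunflower. The first kind has expected number $O(n^{d+k-1-k(k+1)})$. The vertex set of a closed sunflower consists of any one of its ridges and the $k$ choices of that ridge. So two that share a ridge have the same $d+k$ vertices and at least $k+2$ ridges in total. The second kind thus has expected number $O(n^{d+k-k(k+2)})$. Both bounds are $O(n^{d-k^2-1})$.

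An isolated sunflower supports a cocycle of $S$, given by $f(\rho,x)=1$ for $x\in P$ and by zero on all other ridges. The isolated sunflowers not counted by $X'$ give cocycles with disjoint supports, all vanishing on the ridges through $n$. No nonzero combination of them is a coboundary, so $\beta(S;\F)\geq X-X'$. Lemma~\ref{lem:X} and Markov's inequality give the last assertion.
\end{proof}

\section{Connectivity of $S_d(n,k)$ for $d<k^2$}\label{sec:connected}

In this section $k\geq2$ and $d\geq1$ are arbitrary. The condition $d<k^2$ enters only in Theorem~\ref{thm:connected}. We begin with cochains that are far from every coboundary.

\begin{lem}\label{lem:large}
For every $\theta\in(0,1)$ there is $\alpha>0$ such that the following holds with probability $1-e^{-\Omega(N)}$. Every cochain $f$, over any abelian group, with $\|f\|\geq\theta N$ satisfies $\nu(f)\geq\alpha N$.
\end{lem}
\begin{proof}
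Choose $0<\gamma\leq\theta/8$ so small that an $N$-set has at most $e^{\theta N/8}$ subsets of size at most $\gamma N$. Choose $p_0\geq2$ with $\log(d+1)\leq\gamma\log p_0$, and put $\alpha=\gamma/(4p_0+4)$. The first choices form a copy $S_1$ of $S_d(n,1)$. By~\eqref{eq:tail}, with probability $1-e^{-\Omega(N)}$,
\begin{equation}\label{eq:smallprimes}
\beta(S_1;\F_p)\leq\alpha N\qquad\text{for all primes }p\leq p_0.
\end{equation}
Condition on first choices that satisfy~\eqref{eq:smallprimes}.

Write $\varphi_i(\tau)=\tau\cup\{w_i(\tau)\}$. For disjoint sets $R,T$ of ridges, let $Y_{R,T}$ be the complex with facets $\varphi_1(\tau)$ for $\tau\notin R$ and $\varphi_2(\tau)$ for $\tau\in T$. The \emph{shadow} $\Sh(Y)$ of a complex $Y$ is the set of all facets of the full simplex whose boundary is zero in $H(Y)$.

\smallskip
\noindent\emph{Step 1: for every $R$ with $|R|\leq\alpha N$ there is a set $T$, disjoint from $R$ and of size at most $\gamma N$, such that $\varphi_2(\tau)\in\Sh(Y_{R,T})$ for all $\tau\notin R$.}

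Let $H=H(Y_{R,\emptyset})$. Deleting a facet raises $\beta$ by at most one, so $\dim H/pH\leq2\alpha N$ for $p\leq p_0$. In particular, $H$ has rank at most $2\alpha N$. Consider the classes of the boundaries $\partial\varphi_2(\tau)$ for $\tau\notin R$. Choose a set $T_0$ of at most $2\alpha N$ ridges outside $R$ whose classes have the same span in $H\otimes\Q$ as all these classes. In the quotient $H'=H(Y_{R,T_0})$ of $H$, the classes then generate a finite subgroup $G$.

For each prime $p$, select some of the classes that form a basis of $G/pG$. Together the selected classes generate $G$, since the quotient by them is a finite group divisible by every prime. For $p\leq p_0$, writing $G[p]$ for the subgroup killed by $p$, we have
\[
\dim G/pG=\dim G[p]\leq\dim H'[p]\leq\dim H'/pH'\leq2\alpha N.
\]
For the other primes, \eqref{eq:torsion} gives
\[
\sum_{p>p_0}\dim G/pG\leq\frac{\log|G|}{\log p_0}\leq\frac{\gamma N}2.
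\]
Let $T$ consist of $T_0$ and the ridges of the selected classes. All the classes vanish in $H(Y_{R,T})$, and $|T|\leq2\alpha(p_0+1)N+\gamma N/2=\gamma N$.

\smallskip
\noindent\emph{Step 2: a union bound over $R$ and $T$.}

Call a pair of disjoint sets $R,T$ of size at most $\gamma N$ \emph{bad} if $\Sh(Y_{R,T})$ misses at least $\theta\binom n{d+1}$ facets but contains $\varphi_2(\tau)$ for all $\tau\notin R$. Fix $R,T$ and expose the second choices on $T$. This determines the shadow. Suppose that it misses at least $\theta\binom n{d+1}$ facets, and let $u_\tau$ count the missing facets that contain $\tau$. Then $\sum_\tau u_\tau\geq\theta N(n-d)$.

The facets $\varphi_2(\tau)$ with $\tau\notin R\cup T$ are conditionally independent, and each is outside the shadow with probability at least $(u_\tau-1)/(n-d)$. These probabilities sum to at least
\[
\theta N-2\gamma N-\frac N{n-d}\geq\frac{\theta N}2.
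\]
So the pair is bad with probability at most $e^{-\theta N/2}$. There are at most $e^{\theta N/4}$ pairs. Hence none is bad with probability at least $1-e^{-\theta N/4}$.

\smallskip
Assume that no pair is bad, and let $\nu(f)<\alpha N$. Let $R$ be the set of tails of the violated proposals, and take $T$ from Step~1. Then $f$ is a cocycle of $Y_{R,T}$. Since $\delta f(\varphi)=f(\partial\varphi)$, the coboundary $\delta f$ vanishes on all of $\Sh(Y_{R,T})$. As the pair is not bad, $|\delta f|<\theta\binom n{d+1}$. Now~\eqref{eq:cone} gives $\|f\|<\theta N$.
\end{proof}

For smaller cochains we count supports, so the coefficient group plays no role. Given a set $F$ of ridges and a set $T$ of triples, join two ridges of $F$ if both lie in the facet of a triple of $T$. We say that $T$ \emph{connects} $F$ if this graph is connected and the facet of every triple of $T$ contains at least two ridges of $F$. The set $F$ is \emph{$S$-connected} if some set of proposals connects it. In that case at most $|F|-1$ proposals suffice, since we may add them one at a time and keep only those that merge components.

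\begin{lem}\label{lem:count}
There is $C=C(d,k)\geq1$ with the following property. Let $m\geq2$ and $u\geq1$ be integers. Consider the pairs $(F,T)$ in which $|F|=m$, $|T|\leq m$ and $T$ connects $F$. Suppose that each pair is assigned a deterministic set $W(F,T)$ of at most $\omega$ triples. Then, with probability at least
\[
1-n^dC^m\left(\frac{2e\omega}{un}\right)^u,
\]
every pair for which $T$ consists of proposals has fewer than $u$ proposals in $W(F,T)\setminus T$.
\end{lem}
\begin{proof}
Form a graph on all triples by joining two triples whose facets have a common ridge. It has at most $kn^{d+1}$ vertices and maximum degree at most $\Delta=k(d+1)^2n$. If $T$ connects $F$, then $T$ is connected in this graph. Encoding a spanning tree as a rooted plane tree shows that there are at most $kn^{d+1}(4\Delta)^{t-1}$ such sets of size $t$. Every ridge of $F$ lies in the facet of a triple of $T$, so $T$ leaves at most $2^{(d+1)t}$ choices for $F$. By~\eqref{eq:triples}, the failure probability is at most
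\[
\sum_{t=1}^m kn^{d+1}(4\Delta)^{t-1}\,2^{(d+1)t}\left(\frac{e\omega}u\right)^u\left(\frac2n\right)^{t+u}.
\]
This gives the bound with $C=2^{d+5}k(d+1)^2$.
\end{proof}

\begin{lem}\label{lem:small}
Let $\ell>0$ and $M=\lceil3(d+\ell)\rceil$. With probability $1-O(n^{-\ell})$, every $S$-connected set $F$ with $M<|F|\leq\log^2n$ has at least $|F|/2$ exits.
\end{lem}
\begin{proof}
Put $m=|F|$. Let $W(F,T)$ consist of the triples with tail in $F$ whose facet contains another ridge of $F$. There are at most $km^2$ of them. If $F$ has fewer than $m/2$ exits, then more than $3m/2$ of these triples are proposals. At least $m/2$ of them lie outside a connecting set $T$ of at most $m$ proposals. By Lemma~\ref{lem:count} with $u=\lceil m/2\rceil$, this happens for some $F$ of size $m$ with probability at most
\[
n^dC^m(4ekm/n)^{m/2}\leq n^{d-m/3}.
\]
Now sum over $M<m\leq\log^2n$.
\end{proof}

The next lemma uses the two choices of a ridge separately.

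\begin{lem}\label{lem:medium}
For every $\varepsilon\in(0,1)$ there is $\eta\in(0,1)$ with the following property. Suppose that each set $F$ of ridges is assigned a deterministic set $B(F)$ of at most $\eta n|F|$ facets. Then the following holds with probability $1-O(n^{-\ell})$ for every fixed $\ell$. If $F$ is $S$-connected, $|F|>\log^2n$, and $F$ has at most $\varepsilon|F|$ exits, then at most $8\varepsilon|F|$ proposals have their facet in $B(F)$.
\end{lem}
\begin{proof}
Choose $\eta$ so that $C\,(4ek(d+1)\eta/\varepsilon)^\varepsilon\leq1/2$. Fix $i\in\{1,2\}$ and write $m=|F|$. For a pair $(F,T)$, define the \emph{blocks} to be the components of the graph on $F$ obtained from those triples of $T$ that have index $i$ and tail in $F$. Let $W(F,T)$ consist of
\begin{itemize}
\item the triples whose facet is in $B(F)$, and
\item the triples of index $i$ whose tail lies in a block of size at most $1/\varepsilon$ and whose facet contains another ridge of that block.
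\end{itemize}
For large $n$ we have $|W(F,T)|\leq k(d+1)\eta nm+m/\varepsilon\leq2k(d+1)\eta nm$. Apply Lemma~\ref{lem:count} with $u=\lceil\varepsilon m\rceil$. The failure probability is at most $n^d2^{-m}$, and its sum over $m>\log^2n$ is $O(n^{-\ell})$. We may thus assume that $W(F,T)\setminus T$ contains fewer than $\varepsilon m$ proposals whenever $m>\log^2n$ and $T$ is a set of at most $m$ proposals connecting $F$.

Let $F$ be as in the statement. We build $T$ in two stages. First go through the proposals of index $i$ with tail in $F$, keeping each one that merges components. Let $\kappa$ be the number of components after this stage. Then add at most $\kappa-1$ further proposals, each merging components, until $F$ is connected. We have $|T|\leq m-1$. No proposal examined in the first stage can merge components in the second. Hence the blocks of $(F,T)$ are exactly the $\kappa$ components left by the first stage.

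At most $\varepsilon m$ blocks have size greater than $1/\varepsilon$, and at most $\varepsilon m$ contain the tail of an exit of $F$. Consider any other block $K$. It has $|K|$ proposals of index $i$. The facet of each contains a second ridge of $F$, which must belong to $K$. At most $|K|-1$ of these proposals were kept, so one lies in $W(F,T)\setminus T$. There are therefore fewer than $\varepsilon m$ such blocks, and $\kappa\leq3\varepsilon m$.

A proposal of index different from $i$ whose facet is in $B(F)$ either was added in the second stage or lies in $W(F,T)\setminus T$. So there are at most $\kappa+\varepsilon m\leq4\varepsilon m$ of them. Every index differs from $1$ or from $2$, and the two values of $i$ together give the bound $8\varepsilon m$.
\end{proof}

The sets $B(F)$ will come from a deterministic covering lemma. A family $\cH$ of vertex sets of size at most $d$ \emph{covers} $F$ if every ridge of $F$ contains a member of $\cH$.

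\begin{lem}\label{lem:cover}
For every $\eta\in(0,1)$ there is $\theta\in(0,1)$ such that every set $F$ of fewer than $\theta n^d$ ridges has a cover $\cH$ by nonempty sets with these properties:
\begin{enumerate}
\item[(a)] each $\sigma\in\cH$ lies in at least $\theta n^{d-|\sigma|}$ ridges of $F$;
\item[(b)] at most $\eta n|F|$ facets contain two or more members of $\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $\gamma=\eta/(d2^d)$, $\theta_d=1$, $\theta_{j-1}=\gamma\theta_j^2$ and $\theta=\theta_0$. Define $\cost(\sigma)=\theta_{|\sigma|}n^{d-|\sigma|}$, and let $\cH$ be a cover of minimum total cost. Since $F$ covers itself, this cost is at most $|F|<\cost(\emptyset)$. Hence $\emptyset\notin\cH$. By minimality, no member of $\cH$ contains another.

A member $\sigma$ can be replaced by the ridges of $F$ that contain it. So there are at least $\cost(\sigma)$ such ridges, which proves (a). Likewise, all members containing a given set $\rho$ can be replaced by $\rho$. So if $|\rho|=i<j'\leq d$, then at most $(\theta_i/\theta_{j'})n^{j'-i}$ members of size $j'$ contain $\rho$.

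Fix $\sigma\in\cH$ of size $j$. Classify the other members $\sigma'$ by their size $j'$ and by $\rho=\sigma\cap\sigma'$. There are at most $d2^d$ classes. In each nonempty class $i=|\rho|<\min(j,j')$, and so $\theta_i=\gamma\theta_{i+1}^2\leq\gamma\theta_j\theta_{j'}$. The number of facets containing $\sigma$ and a member of this class is at most
\[
\frac{\theta_i}{\theta_{j'}}\,n^{j'-i}\cdot n^{d+1-(j+j'-i)}\leq\gamma n\cost(\sigma).
\]
Summing over the classes and over $\sigma$ proves (b).
\end{proof}

We now show that bounded traps are the only obstruction to expansion.

\begin{thm}\label{thm:expansion}
For all $d\geq1$, $k\geq2$ and $\ell>0$ there are $c>0$ and $M$ such that the following holds with probability $1-O(n^{-\ell})$. Every minimal cochain $f$, over any abelian group, satisfies
\begin{equation}\label{eq:expansion}
\nu(f)\geq c\,|\supp f\setminus U_M|.
\end{equation}
\end{thm}
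\begin{proof}
We use induction on $d$. For a set $\sigma$ with $1\leq|\sigma|\leq d$, call a proposal \emph{$\sigma$-active} for $f$ if its tail contains $\sigma$ and its facet $\varphi$ satisfies $\delta f_\sigma(\varphi\setminus\sigma)\neq0$.

Let $1\leq j=|\sigma|\leq d-1$. The proposals with tails containing $\sigma$ form a copy of $S_{d-j}(n-j,k)$. Apply the induction hypothesis and Lemma~\ref{lem:U} to this copy, with $\ell+d$ in place of $\ell$, and take a union bound over $\sigma$. Since localizations of minimal cochains are minimal, we obtain $c_0=c_0(d,k,\ell)\in(0,1]$ such that, with probability $1-O(n^{-\ell})$,
\begin{equation}\label{eq:active}
\#\{\sigma\text{-active proposals}\}\geq c_0\big(|f_\sigma|-n^{d-|\sigma|-1/2}\big)
\end{equation}
for all these $\sigma$ and all minimal $f$. Inequality~\eqref{eq:active} also holds when $|\sigma|=d$, because all $k$ proposals of a ridge $\sigma\in\supp f$ are $\sigma$-active. For $d=1$ only this last case occurs, so we take $c_0=1$ and need no induction hypothesis.

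Put $\varepsilon=2^{-d-5}c_0$. Choose in turn $\eta$ from Lemma~\ref{lem:medium}, $\theta$ from Lemma~\ref{lem:cover}, $\alpha$ from Lemma~\ref{lem:large} and $M$ from Lemma~\ref{lem:small}. For each $F$ with $|F|<\theta n^d$, fix a cover $\cH(F)$ as in Lemma~\ref{lem:cover}, and let $B(F)$ be the set of facets containing at least two of its members. For larger $F$ put $B(F)=\emptyset$. With probability $1-O(n^{-\ell})$, inequality~\eqref{eq:active} and the conclusions of Lemmas~\ref{lem:large}, \ref{lem:small} and~\ref{lem:medium} all hold. We show that they imply~\eqref{eq:expansion} with $c=\min(1/M,\varepsilon,\alpha)$.

Split $\supp f$ into maximal $S$-connected sets. The restriction of $f$ to each is minimal. No facet of $S$ contains ridges from two of them, so both sides of~\eqref{eq:expansion} are additive. We may thus assume that $F=\supp f$ is nonempty and $S$-connected. Put $m=|F|$.

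If $m\leq M$, then either $F$ is a trap and $F\subseteq U_M$, or $F$ has an exit and $\nu(f)\geq1\geq m/M$. If $M<m\leq\log^2n$, then Lemma~\ref{lem:small} gives $\nu(f)\geq m/2$. If $m\geq\theta n^d$, then $\|f\|\geq\theta N$, and Lemma~\ref{lem:large} gives $\nu(f)\geq\alpha N\geq\alpha m$.

Finally, let $\log^2n<m<\theta n^d$, and suppose that $\nu(f)<\varepsilon m$. Then $F$ has at most $\varepsilon m$ exits. By Lemma~\ref{lem:medium}, at most $8\varepsilon m$ proposals have their facet in $B(F)$. By Lemma~\ref{lem:cover}(a) and~\eqref{eq:active}, for large $n$ each $\sigma\in\cH(F)$ has at least $c_0|f_\sigma|/2$ active proposals. We have $\sum_{\sigma\in\cH(F)}|f_\sigma|\geq m$, and a proposal is active for at most $2^d$ sets. Hence at least $2^{-d-1}c_0m=16\varepsilon m$ proposals are active for some member of $\cH(F)$. At least $8\varepsilon m$ of them have their facet outside $B(F)$.

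Take such a proposal, say $\sigma$-active with facet $\varphi$. Then $\sigma$ is the only member of $\cH(F)$ inside $\varphi$. For $x\in\sigma$, the ridge $\varphi\setminus\{x\}$ contains no member of the cover, so it is not in $F$. The sum in~\eqref{eq:local} vanishes, and the proposal is violated. This gives $\nu(f)\geq8\varepsilon m$, a contradiction.
\end{proof}

\begin{thm}\label{thm:connected}
Let $1\leq d<k^2$. There is $c>0$ such that, with probability $1-O(n^{d-k^2})$, the complex $S_d(n,k)$ is homologically connected and is a $c$-coboundary expander over every abelian group.
\end{thm}
\begin{proof}
Apply Theorem~\ref{thm:expansion} with $\ell=k^2-d$, and call its constants $c_1$ and $M$. By Lemmas~\ref{lem:traps} and~\ref{lem:smallest},
\[
\PP(U_M\neq\emptyset)=O\big(n^{d-1-(k-1)(k+1)}\big)=O(n^{d-k^2}).
\]
Adding a coboundary does not change $\nu(f)$. So, with the stated probability, $\nu(f)\geq c_1\|f\|$ for all cochains. Each facet is proposed at most $d+1$ times, which gives expansion with $c=c_1/(d+1)$. In particular every cocycle is a coboundary, so $\mathrm{Hom}(H(S),A)=0$ for all $A$. Taking $A=H(S)$ shows that $H(S)=0$.
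\end{proof}

\smallskip
\noindent\textbf{Remark:} If a ridge may pick the same vertex repeatedly, the model becomes the union of $k$ independent copies of $S_d(n,1)$. The proofs of Lemmas~\ref{lem:traps} and~\ref{lem:U} and of Theorem~\ref{thm:expansion} apply unchanged. A trap now has at least two ridges, so $\PP(U_M\neq\emptyset)=O(n^{d+1-2k})$. Hence, when $2k>d+1$, this union is also homologically connected and a coboundary expander with high probability.

\section{Betti Numbers of $S_d(n,k)$}\label{sec:betti}

For $k\geq2$, Theorem~\ref{thm:expansion} confines the cohomology to bounded traps. This lets us match the lower bound of Theorem~\ref{thm:disconnected}.

\begin{lem}\label{lem:upper}
Let $k\geq2$ and $d\geq k^2$. There is an integer-valued random variable $X''\geq0$ with $\E X''=O(n^{d-k^2-1})$ such that, with high probability, $\beta(S;\F)\leq X+X''$ for every field $\F$.
\end{lem}
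\begin{proof}
Assume the conclusion of Theorem~\ref{thm:expansion} with $\ell=1$. A minimal representative of a cohomology class has $\nu(f)=0$, so it is supported on $U_M$. It suffices to bound the dimension of the space of cocycles supported on $U_M$.

Let $U'$ be the union of the traps whose size is between $k+2$ and $M+k+1$, and put $X''=|U'|$. By Lemma~\ref{lem:traps},
\[
\E X''=O\big(n^{d-1-(k-1)(k+2)}\big)=O(n^{d-k^2-1}).
\]
By Lemma~\ref{lem:smallest}, each ridge $\tau\in U_M\setminus U'$ lies in a closed sunflower $K=\{\rho\cup\{x\}:x\in P\}$. No ridge of $U_M\setminus K$ is adjacent to a ridge of $K$. Otherwise the union of $K$ with a trap of size at most $M$ containing that ridge would put $\tau$ in $U'$.

Let $f$ be a cocycle supported on $U_M$. The inner facets of $K$ force $f(\rho,x)$ to be the same for all $x\in P$. If $K$ is not isolated, then some facet of $S$ contains exactly one ridge of $K$ and no other ridge of $U_M$, and the common value is zero. So $f$ is determined by its values on $U'$ and by one value for each isolated sunflower.
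\end{proof}

\begin{thm}\label{thm:betti}
Let $k\geq2$. If $d=k^2$, then $H(S)\cong\Z^X$ with high probability, and $X$ is asymptotically Poisson with mean $\lambda$. If $d>k^2$, then
\[
\sup_{\F}\left|\frac{\beta(S;\F)}{n^{d-k^2}}-\lambda\right|\longrightarrow0\qquad\text{in probability.}
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:disconnected} and Lemma~\ref{lem:upper}, with high probability
\[
X-X'\leq\beta(S;\F)\leq X+X''\qquad\text{for every field }\F.
\]
For $d>k^2$, Lemma~\ref{lem:X} and Markov's inequality finish the proof. For $d=k^2$ we have $X'=X''=0$ with high probability. Then $H(S)$ has rank $X$, and $\dim H(S)/pH(S)=X$ for every prime $p$. So $H(S)$ has no torsion. The limit law is given by Lemma~\ref{lem:X}.
\end{proof}

For $k=1$ the upper bound comes from Section~\ref{sec:cocycles}.

\begin{thm}\label{thm:oneout}
Let $d\geq2$ and $S=S_d(n,1)$. With high probability, every prime $p$ satisfies
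\[
(\lambda_{d,1}-o(1))\,n^{d-1}\leq\beta(S;\Q)\leq\beta(S;\F_p)\leq2p\,n^{d-1}\log_2(n+1),
\]
and $H(S)$ is generated by $O(n^d/\log n)$ elements.
\end{thm}
\begin{proof}
The first inequality follows from Lemma~\ref{lem:X} and Theorem~\ref{thm:disconnected}, and the second holds for every complex. By~\eqref{eq:tail}, the third fails for some prime with probability at most $\sum_p(n+1)^{-pn^{d-1}}=o(1)$.

The least number of generators of $H(S)$ is $\max_p\beta(S;\F_p)$. For $p\leq\sqrt n$, the bound just proved is $O(n^{d-1/2}\log n)$. For $p>\sqrt n$, inequality~\eqref{eq:torsion} gives
\[
\beta(S;\F_p)\leq\beta(S;\Q)+\frac{\log|\Tors H(S)|}{\log p}\leq\beta(S;\F_2)+\frac{N\log(d+1)}{\log n}=O\left(\frac{n^d}{\log n}\right).\qedhere
\]
\end{proof}

\smallskip
\noindent\textbf{Remark:} Linial and Peled state their bound for the top homology. Since $S_d(n,1)$ has at most $N$ facets, the Euler characteristic gives $\dim H_d(S;\F)\leq\beta(S;\F)+\binom{n-1}{d-1}$. So the top Betti number over any fixed field is also $O(n^{d-1}\log n)$ with high probability.

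\end{document}
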